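\documentclass[a4paper,12pt]{amsart}
\usepackage[a4paper,vmargin=32mm,hmargin=22mm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\depth}{depth}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ncal}{\mathcal{N}}
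\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\Zbb}{\mathbb{Z}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\qc}{\mathrm{qc}}
\newcommand{\Qcoh}{\mathrm{Qcoh}}
\newcommand{\Db}{\D^{\mathrm{b}}(\mathrm{mod}\,R)}
\newcommand{\Lot}{\otimes^{\mathbf{L}}}
\newcommand{\SBou}[1]{\pmb{|}#1\pmb{\rangle}}
\newcommand{\CSBou}[1]{\pmb{|}#1\pmb{\rangle}_\star}
\newcommand{\SBL}{\mathbf{sBL}}
\newcommand{\CSBL}{\mathbf{csBL}}
\newcommand{\newterm}[1]{\textit{#1}}

\title{Semi-Bousfield classes and complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Herbera, Hrbek, and Le Gros proved that perversities on a Noetherian scheme $X$ parametrise the semi-Bousfield classes of objects of finite Tor-dimension, and that these exhaust the semi-Bousfield lattice of $\D_{\qc}(X)$ exactly when $X$ is regular. We compute the entire lattice whenever $X$ is locally a complete intersection. A class is then given by a perversity together with an arbitrary subset of a projective space at each point where the perversity is finite. This is the exact range of such a classification: we prove that the lattice is distributive if and only if $X$ is locally a complete intersection. For arbitrary $X$, we extend the classification by perversities to the classes cogenerated by pure-injective objects of finite injective dimension. We also classify the hereditary Tor-pairs over locally complete intersection rings, and construct a hereditary cotorsion pair over an Artinian ring which is cogenerated by pure-injective modules but does not come from a Tor-pair.
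\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
Since Neeman's work \cite{Nee92a}, many families of subcategories of the derived category $\D_{\qc}(X)$ of a Noetherian scheme have been described in terms of the points of $X$. Bousfield classes correspond to subsets of $X$, and compactly generated $\otimes$-$t$-structures correspond to monotone functions on $X$, see \cite{AJS10,DS23}. Herbera, Hrbek, and Le Gros \cite{HHLG26} unified the two by introducing the \newterm{semi-Bousfield classes}
$$\SBou{\Xcal}=\{M\in\D_{\qc}(X)\colon M\Lot_X N\in\D^{>0}~\forall N\in\Xcal\},$$
along with a cohomological variant defined by pure-injective objects. To each \newterm{perversity}, meaning any function $p\colon X\to\Zbb\cup\{\pm\infty\}$, they attach the class $\Phi(p)$ of objects whose local cohomology at each point $x$ lives in degrees above $p(x)$. Their main theorem says that $\Phi$ is a bijection onto the semi-Bousfield classes of objects of finite Tor-dimension. They also show that further classes exist on every singular scheme.

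Our aim is to determine these further classes. For coherent complexes over complete intersections, a model is available. Eventual vanishing of Tor is governed by the support varieties of Avramov and Buchweitz \cite{AB00}, and Tor-independent modules obey the depth formula of Huneke and Wiegand \cite{HW94}. Stevenson \cite{Ste14a} classified the localising subcategories of the singularity category by supports. More recently, Hrbek, Lank, Le Gros, and Pavon \cite{HLLP26}, extending work of Takahashi, classified the $\otimes$-suspended subcategories of $\D^{\mathrm b}(\mathrm{coh}(X))$ for suitable complete intersections by Thomason filtrations together with specialisation-closed sets of singular points. We show that a description of this kind holds for semi-Bousfield classes of arbitrary unbounded complexes, with no topological condition on either datum.

We say that $X$ is \newterm{locally a complete intersection} if all of its local rings are complete intersections. No global embedding, separatedness, or finiteness of dimension is assumed. Let $\Pbb_x$ be the set of points of the projective space $\Pbb^{c-1}_{k(x)}$, where $c$ is the codimension of $\Ocal_{X,x}$; it is empty if $x$ is a regular point. A \newterm{marked perversity} is a pair $(p,W)$ of a perversity and a subset $W$ of $\Pbb(X)=\coprod_{x\in X}\Pbb_x$ which avoids $\Pbb_x$ if $p(x)=-\infty$ and contains $\Pbb_x$ if $p(x)=\infty$.

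\begin{thmx}[Theorem~\ref{T:lci}]\label{IT:lci}
Let $X$ be a Noetherian scheme which is locally a complete intersection. Local depth and support varieties give a lattice isomorphism
$$\begin{Bmatrix}\text{Marked perversities on $X$}\end{Bmatrix}\overset{1-1}{\longleftrightarrow}\begin{Bmatrix}\text{Semi-Bousfield classes in $\D_{\qc}(X)$}\end{Bmatrix}.$$
Moreover, the cohomological semi-Bousfield classes coincide with the semi-Bousfield classes.
\end{thmx}

For regular $X$, this is the classification in \cite[Theorem 3.10]{HHLG26}. One would like to have such a result for every Noetherian scheme, perhaps with a larger space in place of $\Pbb(X)$. However, any lattice of functions and subsets with pointwise operations is distributive. The next theorem therefore rules this out for every scheme not covered by Theorem~\ref{IT:lci}.

\begin{thmx}[Theorem~\ref{T:distributive}]\label{IT:distributive}
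The following are equivalent for a Noetherian scheme $X$:
\begin{enumerate}
\item[(i)] $X$ is locally a complete intersection,
\item[(ii)] the semi-Bousfield lattice of $\D_{\qc}(X)$ is distributive,
\item[(iii)] the cohomological semi-Bousfield lattice of $\D_{\qc}(X)$ is distributive,
\item[(iv)] the depth formula holds at each $x\in X$ for all pairs of objects of $\D_{\qc}(X)$ whose tensor product has finite depth at $x$.
\end{enumerate}
The semi-Bousfield lattice is a frame if and only if $X$ is regular.
\end{thmx}

Unbounded complexes matter in (iv). For finitely generated modules the depth formula can fail, but it does hold over many other rings, Golod rings among them; see \cite{KLS25}. Our counterexamples come from Pollitz's characterisation of complete intersections \cite{Pol19}. The other ingredient is the following strengthening of the main theorem of \cite{HHLG26}. It needs no hypothesis on the singularities, and it replaces duals of objects of finite flat dimension by arbitrary pure-injective objects of finite injective dimension.

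\begin{thmx}[Theorem~\ref{T:injective}]\label{IT:injective}
For every Noetherian scheme $X$, the assignment $\Phi$ is a bijection
$$\begin{Bmatrix}\text{Perversities on $X$}\end{Bmatrix}\overset{1-1}{\longleftrightarrow}\begin{Bmatrix}\text{Cohomological semi-Bousfield classes of}\\ \text{pure-injectives of finite injective dimension}\end{Bmatrix}.$$
\end{thmx}

In the last section we turn to modules. G\"obel and Trlifaj \cite[\S16.5]{GT12} asked for a description of Tor-pairs over commutative Noetherian rings, and the hereditary ones were classified over regular rings in \cite{HHLG24}. It is asked in \cite[Remark 2.4]{HHLG24} whether every hereditary cotorsion pair cogenerated by pure-injective modules is induced by a Tor-pair.

\begin{thmx}[Theorems~\ref{T:Tor-pair} and~\ref{T:example}]
Over a locally complete intersection ring $R$, the hereditary Tor-pairs correspond bijectively to the pairs $(p,W)$, where $0\leq p(\pp)\leq\dim R_\pp$ for all primes $\pp$ and $W$ is any subset of $\Pbb(\mathrm{Spec}\,R)$. Over such a ring, every hereditary cotorsion pair cogenerated by pure-injective modules is induced by a Tor-pair. The latter statement fails over $k[w,x_0,x_1]/(w^2,x_0^2,x_0x_1,x_1^2)$ for every field $k$.
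\end{thmx}

The homological computation behind Theorem~\ref{IT:lci} takes place over an exterior algebra. It is independent of the rest of the paper and is carried out in Appendix~\ref{s:exterior}.

\section{Local pieces of semi-Bousfield classes}
Throughout, $X$ is a Noetherian scheme and $\D=\D_{\qc}(X)$. Gradings are cohomological, and an undecorated $\otimes$ between objects of a derived category is the derived tensor product. We write $\inf M$ and $\sup M$ for the infimum and supremum of $\{n\colon H^n(M)\neq0\}$. The symbols $\D^{>n}$, $\D^+$, and $\D^-$ have their usual meaning in whichever derived category is under discussion, with $\D^{>\infty}$ zero and $\D^{>-\infty}$ everything.

\subsection{The two lattices}
The \newterm{cohomological semi-Bousfield class} of a collection $\Ecal$ of pure-injective objects of $\D$ is
$$\CSBou{\Ecal}=\{M\in\D\colon \Hom_\D(M,C\otimes E)=0\text{ for all $E\in\Ecal$ and all perfect $C\in\D^{\leq0}$}\},$$
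see \cite[Lemma 1.18]{HHLG26}. If $E$ is pure-injective, then $\Hom_\D(-,E)$ takes filtered homotopy colimits to limits, see \cite{Kra00}. Hence these classes are closed under filtered homotopy colimits, as well as under extensions and $\Sigma^{-1}$. Each semi-Bousfield class is cohomological, because $\SBou{N}=\CSBou{N^\dagger}$ for the Brown--Comenetz dual $N^\dagger$ \cite[Lemma 1.21]{HHLG26}. Over a ring, $N^\dagger=\Hom_\Zbb(N,\mathbb{Q}/\Zbb)$.

Both kinds of classes are stable under intersections. Ordered by reverse inclusion, they form complete lattices $\SBL(\D)\subseteq\CSBL(\D)$.

\subsection{Torsion complexes}
Let $(R,\mm,k)$ be a Noetherian local ring. We denote by $\Tcal\subseteq\D(R)$ the subcategory of complexes with $\mm$-torsion cohomology, by $\Gamma\colon\D(R)\to\Tcal$ the derived torsion functor, and we put $\Tcal^{>n}=\Tcal\cap\D^{>n}$. The localising subcategory $\Tcal$ is generated by $k$, and each of its objects is represented by a complex of $\mm$-torsion modules. The tensor product of two nonzero objects of $\Tcal$ is nonzero \cite[Lemma 3.2]{HHLG26}.

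Let $K$ be the Koszul complex on a minimal generating set of $\mm$, say with $e$ elements. For $M\in\Tcal$ and $E\in\D(R)$, the complex $\RHom_R(M,E)$ is derived complete. The depth and width sensitivity of $K$, proved for unbounded complexes in \cite[Theorems 2.1 and 4.1]{FI03}, thus gives
\begin{equation}\label{e:koszul}
\inf(K\otimes M)=\inf M-e,\qquad \sup\bigl(K\otimes\RHom_R(M,E)\bigr)=\sup\RHom_R(M,E).
\end{equation}
Infinite values are allowed here.

\subsection{Local to Global principle}
For $x\in X$, let $\Gamma_x\cong\Gamma_x\Ocal_X\otimes-$ be the local cohomology functor at $x$, and let $\depth_xM=\inf\Gamma_xM$. These functors are idempotent, and $\Gamma_x\Gamma_y=0$ for $x\neq y$. Taking the stalk identifies $\Gamma_x\D$ with the category $\Tcal$ of the ring $R=\Ocal_{X,x}$, compatibly with tensor products and cohomology, see \cite[\S3.1]{HHLG26}. We use this identification freely. The assignment of \cite{HHLG26} is
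$$\Phi(p)=\{M\colon\Gamma_xM\in\D^{>p(x)}~\forall x\in X\}=\SBou{\{\Sigma^n\Gamma_x\Ocal_X\colon x\in X,\ n\in\Zbb,\ n\leq p(x)\}}.$$
In particular, $\Gamma_x\D$ is a semi-Bousfield class. The \newterm{local piece} of a class $\Ccal$ at $x$ is $\Ccal_x=\Ccal\cap\Gamma_x\D$. The derived direct image $\D(\Ocal_{X,x})\to\D$ has a right adjoint $(-)^x$, which preserves pure-injectivity \cite[Lemma 3.7]{HHLG26}.

\begin{lemma}\label{L:local}
Let $\Ccal=\CSBou{\Ecal}$ be a cohomological semi-Bousfield class.
\begin{enumerate}
\item[(i)] An object $M$ lies in $\Ccal$ if and only if $\Gamma_xM\in\Ccal_x$ for all $x\in X$.
\item[(ii)] For $R=\Ocal_{X,x}$ we have $\Ccal_x=\{M\in\Tcal\colon\sup\RHom_R(M,E^x)<0~\forall E\in\Ecal\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)\colon$ This is \cite[Lemma 3.6]{HHLG26}. The sufficiency can also be seen by the filtration argument of \cite{Ste13}. Closure under filtered homotopy colimits provides a maximal specialisation-closed set $Z$ with $\Gamma_ZM\in\Ccal$. If $Z\neq X$, choose $x\notin Z$ such that $Z'=Z\cup\{x\}$ is specialisation-closed. The triangle $\Gamma_ZM\to\Gamma_{Z'}M\to\Gamma_xM\rightsquigarrow$ then contradicts maximality.

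$(ii)\colon$ For $M\in\Tcal$ and $C$ perfect, duality and the projection formula give
$$\Hom_\D(M,C\otimes E)\cong H^0\bigl(C_x\otimes\RHom_R(M,E^x)\bigr).$$
This vanishes for all $C\in\D^{\leq0}$ if $\sup\RHom_R(M,E^x)<0$. For the converse, take $C=\Sigma^i\Ocal_X$ with $i\geq0$.
\end{proof}

\section{Classes arising from perversities}
\subsection{A nilpotence argument}
For $M\in\D^+$, the next result follows from the width formula, see \cite[Proposition 1.6]{CFH26}. For $E$ the dual of a complex of finite flat dimension, it follows from \cite[Proposition B.5]{HHLG26}. We remove both restrictions by an argument in the spirit of Hopkins' use of tensor nilpotence \cite{Hop87}.

\begin{prop}\label{P:width}
Let $(R,\mm,k)$ be a Noetherian local ring and let $E\in\D(R)$ be pure-injective with $s=\sup\RHom_R(k,E)<\infty$. Then
$$\{M\in\Tcal\colon\sup\RHom_R(M,E)<0\}=\Tcal^{>s}.$$
\end{prop}
\begin{proof}
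Call the left-hand side $\Ncal$. If $s=-\infty$ then $\Ncal=\Tcal$, since $k$ generates $\Tcal$. Otherwise, we shift so that $s=0$. Then $\Ncal$ contains $\Sigma^{-j}k$ for all $j>0$, and it is closed under extensions and filtered homotopy colimits. A torsion module is the union of its submodules of finite length, and a complex is the homotopy colimit of its soft truncations from above. Hence $\Tcal^{>0}\subseteq\Ncal$. As $\Ncal$ is closed under $\Sigma^{-1}$, it remains to show that $H^0(M)=0$ for all $M\in\Ncal$.

Choose a nonzero morphism $\varphi\colon k\to E$ and an injective envelope $\iota\colon k\to J$. Since $\Sigma^{-1}(J/k)\in\Ncal$, we have $\varphi=\psi\iota$ for some $\psi\colon J\to E$. The minimal free resolution of $k$ is the union of its brutal truncations, and $E$ is pure-injective. So there is $n\geq1$ such that the truncation $P$ to degrees $[-n,0]$, with augmentation $\varepsilon\colon P\to k$, satisfies $\varphi\varepsilon\neq0$. The inclusion of $P^0=R$ yields a triangle
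$$\Omega\xrightarrow{\ \eta\ }R\to P\rightsquigarrow.$$
Here $\Omega=\Sigma^{-1}(P/R)$ is a bounded complex of finite free modules in nonpositive degrees, and $\eta$ is a chain map with image in $\mm$. The functor $\Hom_R(\Omega,-)$ preserves $\Ncal$, because $\RHom_R(\Hom_R(\Omega,N),E)\cong\Omega\otimes\RHom_R(N,E)$.

We claim that $\eta^*\colon H^0(N)\to H^0(\Hom_R(\Omega,N))$ is injective for every $N\in\Ncal$. A nonzero element of the kernel extends to a morphism $g\colon P\to N$ which is injective on $H^0(P)=k$. Morphisms to $J$ in $\D(R)$ are the same as module maps from $H^0$ to $J$. Thus there is $f\colon N\to J$ with $fg=\iota\varepsilon$. Then $\psi fg=\varphi\varepsilon\neq0$, although $\Hom_{\D(R)}(N,E)=0$. This proves the claim.

Now let $M\in\Ncal$ be represented by a complex of torsion modules. By iterating the claim, we see that $\eta^{\otimes l}$ induces an injection $H^0(M)\to H^0(\Hom_R(\Omega^{\otimes l},M))$ for every $l$. The image of $\eta^{\otimes l}$ lies in $\mm^l$, and each cocycle of $M$ is annihilated by a power of $\mm$. Therefore $H^0(M)=0$.
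\end{proof}

\begin{cor}\label{C:residue}
If a local piece $\Ccal_x$ of a cohomological semi-Bousfield class contains a shift of $k(x)$, then $\Ccal_x=\Tcal^{>n}$ for some $n\in\Zbb\cup\{-\infty\}$.
\end{cor}
\begin{proof}
Write $\Ccal=\CSBou{\Ecal}$. By Lemma~\ref{L:local}(ii), the values $\sup\RHom_R(k,E^x)$ for $E\in\Ecal$ are bounded above. Proposition~\ref{P:width} shows that we can take $n$ to be their supremum.
\end{proof}

\subsection{Main result for arbitrary schemes}
As in \cite{HHLG26}, an object of $\D$ has \newterm{finite injective dimension} if it is isomorphic to a bounded above hoinjective (that is, K-injective) complex.

\begin{theorem}\label{T:injective}
Let $X$ be a Noetherian scheme. The following are equivalent for $\Ccal\in\CSBL(\D)$:
\begin{enumerate}
\item[(i)] $\Ccal=\Phi(p)$ for a perversity $p$, which is then unique,
\item[(ii)] $\Ccal=\CSBou{\Ecal}$ for a collection $\Ecal$ of pure-injective objects of finite injective dimension,
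\item[(iii)] each local piece $\Ccal_x$ is zero or contains a shift of $k(x)$.
\end{enumerate}
\end{theorem}
\begin{proof}
$(i)\implies(ii)\colon$ The objects $(\Sigma^n\Gamma_x\Ocal_X)^\dagger$ are pure-injective and of finite injective dimension by \cite[Lemmas 1.24, 2.8, and 3.1]{HHLG26}.

$(ii)\implies(iii)\colon$ For $E\in\Ecal$ we have $\Ext_R^i(k,E^x)\cong\Hom_\D(k(x),\Sigma^iE)=0$ for $i\gg0$. By Lemma~\ref{L:local}(ii) and Proposition~\ref{P:width}, $\Ccal_x$ is an intersection of classes $\Tcal^{>s}$.

$(iii)\implies(i)\colon$ By Corollary~\ref{C:residue}, we have $\Ccal_x=\Tcal^{>p(x)}$ for a unique $p(x)\in\Zbb\cup\{\pm\infty\}$. Now apply Lemma~\ref{L:local}(i).
\end{proof}

\begin{rmk}
The question preceding \cite[Proposition B.5]{HHLG26} asks whether
$$\sup\bigl(k\otimes\RHom_R(M,E)\bigr)=\sup\RHom_R(\RHom_R(k,M),E)$$
for all $M\in\D(R)$ and all $E$ of finite injective dimension. The answer is positive if $E$ is pure-injective. By Proposition~\ref{P:width} and \cite{FI03}, both sides equal $s-\inf\Gamma M$ when $s$ is finite, and $-\infty$ otherwise. We do not decide the question for other $E$.
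\end{rmk}

\section{Classification over locally complete intersections}
Until \S\ref{ss:main}, let $(R,\mm,k)$ be a complete intersection of dimension $d$, embedding dimension $e$, and codimension $c=e-d$.

\subsection{Passage to an exterior algebra}
We use a well-known reduction, see for instance \cite{ABIM10,BIK11,IPS22}. Fix a presentation $\widehat R=Q/(f_1,\dots,f_c)$, where $(Q,\mathfrak n)$ is regular local and the $f_i\in\mathfrak n^2$ form a regular sequence. Lift the chosen generators of $\mm$ to generators $t_1,\dots,t_e$ of $\mathfrak n$. Writing $K^Q$ for Koszul complexes over $Q$, we have quasi-isomorphisms of graded-commutative dg rings
\begin{equation}\label{e:zigzag}
K\longrightarrow K\otimes_R\widehat R\longleftarrow K^Q(t)\otimes_QK^Q(f)\longrightarrow k\otimes_QK^Q(f)=\Lambda.
\end{equation}
Here $\Lambda$ is the exterior $k$-algebra on $c$ generators $\xi_i$ of degree $-1$, with zero differential. The induced equivalence $\D(K)\simeq\D(\Lambda)$ preserves cohomology and derived tensor products. Let $\rho\colon\D(R)\to\D(\Lambda)$ be its composite with $K\otimes_R-$. Then $\rho(M\otimes N)\cong\rho M\Lot_\Lambda\rho N$. By \eqref{e:koszul} and adjunction, for $M\in\Tcal$ and $E\in\D(R)$ we have
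\begin{equation}\label{e:rho}
\inf\rho M=\inf M-e,\qquad\sup\RHom_\Lambda(\rho M,\rho E)=\sup\RHom_R(M,E).
\end{equation}

\subsection{Support varieties}
Let $\Pbb$ be the set of points of $\Pbb^{c-1}_k$. In Appendix~\ref{s:exterior}, we attach a support $V(-)\subseteq\Pbb$ to each bounded below dg $\Lambda$-module and a cosupport $C(-)\subseteq\Pbb$ to each bounded above one. For $M\in\Tcal\cap\D^+$, put $V(M)=V(\rho M)$. This is a version of the support variety of \cite{AB00} for large complexes, and it need not be closed. For $n\in\Zbb$ and $W\subseteq\Pbb$, set
$$\Tcal(n,W)=\{M\in\Tcal^{>n}\colon V(M)\cap W=\emptyset\}.$$
We also set $\Tcal(-\infty,\emptyset)=\Tcal$ and $\Tcal(\infty,\Pbb)=0$, and call all of these the \newterm{marked classes}.

\begin{prop}\label{P:ci}
The following hold.
\begin{enumerate}
\item[(i)] Let $M,N\in\Tcal$ be nonzero. Then $M\otimes N\in\D^+$ if and only if $M,N\in\D^+$ and $V(M)\cap V(N)=\emptyset$. In this case, $\inf(M\otimes N)=\inf M+\inf N-d$.
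\item[(ii)] For any $E\in\D(R)$, the class $\{M\in\Tcal\colon\sup\RHom_R(M,E)<0\}$ is a marked class.
\end{enumerate}
\end{prop}
\begin{proof}
$(i)\colon$ Apply Proposition~\ref{P:exterior}(ii) to $\rho M$ and $\rho N$. By \eqref{e:rho}, its formula reads
$$\inf(M\otimes N)-e=(\inf M-e)+(\inf N-e)+c.$$

$(ii)\colon$ We use \eqref{e:rho} and Proposition~\ref{P:exterior}(i). The class is $\Tcal$ if $\rho E=0$, and it is zero if $\rho E\notin\D^-$. Otherwise, represent $\rho E$ by a bounded above dg module $E'$. A nonzero $M$ then belongs to the class exactly when $M\in\D^+$, $V(M)\cap C(E')=\emptyset$, and $\sup E'-\inf M+d<0$. So the class is $\Tcal(\sup E'+d,C(E'))$.
\end{proof}

\begin{lemma}\label{L:test}
We have $V(\Gamma R)=\emptyset$. For each $\pp\in\Pbb$, there is $T_\pp\in\Tcal\cap\D^+$ with $V(T_\pp)=\{\pp\}$.
\end{lemma}
\begin{proof}
We use Lemma~\ref{L:support}. The first claim follows from $\rho\Gamma R\cong\Lambda$. For the second, choose a dg $K$-module $T$ which corresponds to a bounded below dg $\Lambda$-module with support $\{\pp\}$. Let $T_\pp$ be its underlying complex of $R$-modules. Its cohomology is bounded below and annihilated by $\mm$.

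Let $y_1,\dots,y_e$ be the exterior generators of $K$. The dg ring $K\otimes_RK$ is an exterior algebra over its second factor on the cocycles $y_j\otimes1-1\otimes y_j$. Filter $K\otimes_RT$ by the powers of the ideal which they generate. The two actions of $K$ agree on the subquotients, which are finite sums of shifts of $T$. Hence $V(T_\pp)\subseteq\{\pp\}$.

Next, we claim that $\rho k$ is a nonzero sum of shifts of $k$. Write $f_i=\sum_ja_{ij}t_j$ with $a_{ij}\in\mathfrak n$, and keep the names $y_j$ and $\xi_i$ for the exterior generators of the third dg ring in \eqref{e:zigzag}. The cocycles $\xi_i-\sum_ja_{ij}y_j$ act as zero on $K\otimes_Rk$. The quotient by these cocycles is $K^Q(t)$, which is quasi-isomorphic to the field $k$. This proves the claim.

It follows that $V(k)=\Pbb$. By Proposition~\ref{P:exterior}(ii), the complex $T_\pp\otimes k\cong T\Lot_K(K\otimes_Rk)$ is not in $\D^+$. Thus $V(T_\pp)\neq\emptyset$ by Proposition~\ref{P:ci}(i).
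\end{proof}

\begin{lemma}\label{L:marked}
The following hold for marked classes.
\begin{enumerate}
\item[(i)] $\Tcal(n,W)\supseteq\Tcal(n',W')$ if and only if $n\leq n'$ and $W\subseteq W'$.
\item[(ii)] Any intersection of marked classes is a marked class.
\item[(iii)] $\{N\in\Tcal\colon N\otimes\Tcal(n,W)\subseteq\D^{>0}\}=\Tcal(d-1-n,\Pbb\setminus W)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $n\in\Zbb$. The class $\Tcal(n,W)$ contains the shift of $\Gamma R$ with infimum $n+1$. It contains the shift of $T_\pp$ with infimum $n+1$ if $\pp\notin W$, and no shift of $T_\pp$ otherwise. This gives (i), and together with Proposition~\ref{P:ci}(i) it gives (iii) for finite $n$. For infinite $n$, (iii) holds because nonzero objects of $\Tcal$ have nonzero tensor product. Finally, the intersection of a nonempty family $\Tcal(n_i,W_i)$ with $n_i\in\Zbb$ is $\Tcal(\sup n_i,\bigcup W_i)$ if the $n_i$ are bounded above, and zero otherwise. This proves (ii).
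\end{proof}

\subsection{Main result for locally complete intersections}\label{ss:main}
Let $X$ be locally a complete intersection. We make the above choices for each local ring, obtaining the sets $\Pbb_x$ of the introduction, and put $d(x)=\dim\Ocal_{X,x}$. Marked perversities are ordered by letting $(p,W)\leq(p',W')$ if $p\leq p'$ and $W\subseteq W'$. Define
$$\Phi(p,W)=\{M\in\D\colon\Gamma_xM\in\Tcal(p(x),W\cap\Pbb_x)~\forall x\in X\}.$$
The class $\Phi(p)$ is obtained by taking the smallest $W$ allowed for $p$.

\begin{theorem}\label{T:lci}
Let $X$ be a Noetherian scheme which is locally a complete intersection. Then $\SBL(\D)=\CSBL(\D)$, and $(p,W)\mapsto\Phi(p,W)$ is an order isomorphism from the marked perversities onto this lattice. Furthermore,
\begin{equation}\label{e:dual}
\SBou{\Phi(p,W)}=\Phi(d-1-p,\Pbb(X)\setminus W).
\end{equation}
\end{theorem}
\begin{proof}
Let $\Ccal\in\CSBL(\D)$. Each $\Ccal_x$ is a marked class by Lemma~\ref{L:local}(ii), Proposition~\ref{P:ci}(ii), and Lemma~\ref{L:marked}(ii). By Lemma~\ref{L:local}(i), $\Ccal=\Phi(p,W)$ for a marked perversity $(p,W)$.

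Conversely, let $(p,W)$ be any marked perversity. The class $\Phi(p,W)$ is closed under each $\Gamma_x$, and its local piece at $x$ is $\Tcal(p(x),W\cap\Pbb_x)$. So the assignment is an order embedding by Lemma~\ref{L:marked}(i). For $N\in\Gamma_x\D$ we have $N\otimes M\cong N\otimes\Gamma_xM$. Hence Lemma~\ref{L:marked}(iii) computes the local pieces of $\SBou{\Phi(p,W)}$, and Lemma~\ref{L:local}(i) gives \eqref{e:dual}. The operation on marked perversities in \eqref{e:dual} is an involution, so every $\Phi(p,W)$ is a semi-Bousfield class.
\end{proof}

\begin{ex}
Over $k[s,t]/(s^2,t^2)$, the semi-Bousfield lattice is the product of $\Zbb$ with the power set of $\Pbb^1_k$, with a top and a bottom element adjoined. The classes $\Phi(p)$ account only for $\Zbb\times\{\emptyset\}$ and the two extreme elements.
\end{ex}

\section{Beyond complete intersections}
\subsection{Separating thick subcategories}
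In this subsection, $(R,\mm,k)$ is any Noetherian local ring, and $\otimes_R$ and $\Hom_R$ are the underived functors on complexes.

\begin{prop}\label{P:separate}
Let $\Scal$ be a thick subcategory of $\Db$, and let $L\in\Db\setminus\Scal$ have cohomology of finite length. Then there is $M\in\Tcal$ such that
$$M\otimes L\notin\D^+\qquad\text{and}\qquad\inf(M\otimes B)\geq\inf B\quad\forall B\in\Scal.$$
\end{prop}
\begin{proof}
Represent each nonzero $B\in\Db$ by a bounded complex of finitely generated modules in degrees at least $\inf B$. By \cite[Lemma 2.1 and Proposition 2.3]{Kra05}, the homotopy category $\mathcal K(\mathrm{Inj}\,R)$ is compactly generated, taking injective resolutions identifies $\Db$ with its compact objects, and the resolution of $B$ corepresents $H^0\Hom_R(B,-)$. By \cite[Theorem 2.1]{Nee92b}, $L$ is not in the localising subcategory of $\mathcal K(\mathrm{Inj}\,R)$ generated by $\Scal$. Localising $L$ away from this subcategory gives a complex $I$ of injective modules such that $\Hom_R(B,I)$ is acyclic for all $B\in\Scal$, while $\Hom_R(L,I)$ is not.

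The character dual $F=I^\dagger$ is a complex of flat modules, and $B\otimes_RF\cong\Hom_R(B,I)^\dagger$. Thus $B\otimes_RF$ is acyclic for $B\in\Scal$, and $H^j(L\otimes_RF)\neq0$ for some $j$. The brutal truncation $F_n=F/F^{>n}$ is a bounded above complex of flat modules, so it computes derived tensor products. Consider the exact sequence
$$0\to B\otimes_RF^{>n}\to B\otimes_RF\to B\otimes_RF_n\to0.$$
Its first term lives in degrees above $n+\inf B$. Hence $\inf(B\otimes\Sigma^nF_n)\geq\inf B$ for $B\in\Scal$. The same sequence for $L$ shows that $H^{j-n}(L\otimes\Sigma^nF_n)\neq0$ for $n\gg0$. Since $\Gamma$ does not lower the infimum and $\Gamma L\cong L$, the object $M=\Gamma(\coprod_{n\geq0}\Sigma^nF_n)$ has the required properties.
\end{proof}

\begin{cor}\label{C:failure}
If $R$ is not a complete intersection, then there are nonzero $M,N\in\Tcal$ such that $N$ and $M\otimes N$ lie in $\D^+$, but $M$ does not.
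\end{cor}
\begin{proof}
Pollitz \cite[Theorem 5.4]{Pol19} proved that a commutative Noetherian ring is locally a complete intersection if and only if the thick subcategory generated by any nonzero object of $\Db$ contains a nonzero perfect complex. So there is a nonzero $B\in\Db$ with $K\notin\mathrm{thick}(B)$. Apply Proposition~\ref{P:separate} to $\Scal=\mathrm{thick}(B)$ and $L=K$, and put $N=\Gamma B$. Then $N\neq0$ and $M\otimes N\cong M\otimes B\in\D^+$, while $M\notin\D^+$ by \eqref{e:koszul}.
\end{proof}

\subsection{Distributivity}
Recall that a \newterm{frame} is a complete lattice in which finite meets distribute over arbitrary joins.

\begin{theorem}\label{T:distributive}
The following are equivalent for a Noetherian scheme $X$:
\begin{enumerate}
\item[(i)] $X$ is locally a complete intersection,
\item[(ii)] $\SBL(\D)$ is distributive,
\item[(iii)] $\CSBL(\D)$ is distributive,
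\item[(iv)] for all $x\in X$ and $M,N\in\D$ with $\depth_x(M\otimes N)\in\Zbb$, we have
$$\depth_xM+\depth_xN=\depth_x(M\otimes N)+\depth\Ocal_{X,x}.$$
\end{enumerate}
Moreover, $\SBL(\D)$ is a frame if and only if $X$ is regular.
\end{theorem}
\begin{proof}
$(i)\iff(iv)\colon$ We have $\Gamma_x(M\otimes N)\cong\Gamma_xM\otimes\Gamma_xN$. So this follows from Proposition~\ref{P:ci}(i) and Corollary~\ref{C:failure}, where in the latter $M\otimes N\neq0$.

$(i)\implies(ii),(iii)\colon$ Marked perversities are closed under binary meets and joins in the product of the lattice of perversities and the power set of $\Pbb(X)$. This product is distributive, so Theorem~\ref{T:lci} applies.

$(ii)\text{ or }(iii)\implies(i)\colon$ Suppose that $R=\Ocal_{X,x}$ is not a complete intersection. We work in either of the two lattices, and write $\Acal\sqcup\Bcal$ for its smallest member containing $\Acal$ and $\Bcal$. The lattice operations are $\cap$ and $\sqcup$. Take $M$ and $N$ from Corollary~\ref{C:failure}, and shift $M$ so that $M\otimes N\in\D^{>0}$. Put $b=\inf N$, and choose $i$ such that $F=\Sigma^i\Gamma R$ has infimum $b$. Consider the semi-Bousfield classes
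$$\Acal=\SBou{M}_x,\qquad\Bcal=\Tcal^{>b},\qquad\Ccal=\SBou{\Sigma^{-i-1}k}_x.$$
Then $N\in\Acal$ and $F\in\Ccal\setminus\Bcal$.

The class $\Acal\sqcup\Bcal$ contains a shift of $k$, and it contains $N$. By Corollary~\ref{C:residue}, it contains $\Tcal^{>b-1}$. Hence $F\in\Ccal\cap(\Acal\sqcup\Bcal)$.

On the other hand, let $G\in\Ccal\cap\Acal$. Then $\SBou{G}_x$ contains a shift of $k$ and also the object $M\notin\D^+$. Corollary~\ref{C:residue} forces $\SBou{G}_x=\Tcal$, so that $G\otimes k=0$ and $G=0$. Therefore
$$(\Ccal\cap\Acal)\sqcup(\Ccal\cap\Bcal)=\Ccal\cap\Bcal,$$
which does not contain $F$. So the lattice is not distributive.

It remains to prove the last claim. If $X$ is regular, then $\SBL(\D)$ is a product of complete chains, and thus a frame. Conversely, if $\SBL(\D)$ is a frame, then (i) holds. By Theorem~\ref{T:lci}, the lattice is the product over $x\in X$ of the lattices of marked classes. In the factor at $x$, the join of the elements $(n,\emptyset)$, $n\in\Zbb$, is the top element. Meeting with $(0,\Pbb_x)$ and distributing gives $(0,\Pbb_x)=(0,\emptyset)$. Hence $\Pbb_x$ is empty and $x$ is a regular point.
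\end{proof}

\begin{rmk}
We do not parametrise $\SBL(\D)$ for other singularities, and Theorem~\ref{T:distributive} shows that it is then not a sublattice of any product of chains. Proposition~\ref{P:separate} indicates what a parametrisation would have to include. For any Noetherian local ring $R$, it shows that $\Scal\mapsto\SBou{\Scal\cap\D^{>0}}$ is an order embedding into $\SBL(\D(R))$ of the poset of all thick subcategories of $\Db$ consisting of complexes with finite length cohomology.
\end{rmk}

\section{Hereditary Tor-pairs and cotorsion pairs}
\subsection{Classification of Tor-pairs}
A pair $(\Ccal,\Ecal)$ of subcategories of $\Qcoh(X)$ is a \newterm{hereditary Tor-pair} if each is the full orthogonal of the other with respect to the functors $\Tor_i^X$, $i>0$. Over a ring, a hereditary cotorsion pair is \newterm{cogenerated} by a class $\mathcal Q$ if its left-hand class is
$${}^\perp\mathcal Q=\{M\colon\Ext^i_R(M,E)=0~\forall E\in\mathcal Q~\forall i>0\}.$$
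It is \newterm{induced by a Tor-pair} if this class is a constituent of a hereditary Tor-pair. For a quasi-coherent sheaf $M$ on a locally complete intersection, put $V_X(M)=\coprod_xV(\Gamma_xM)\subseteq\Pbb(X)$.

\begin{theorem}\label{T:Tor-pair}
Let $X$ be a semi-separated Noetherian scheme which is locally a complete intersection. The hereditary Tor-pairs $(\Ccal,\Ecal)$ in $\Qcoh(X)$ correspond bijectively to the pairs of a perversity $0\leq p\leq d$ and a subset $W\subseteq\Pbb(X)$, by means of
\begin{align*}
\Ccal&=\{M\in\Qcoh(X)\colon\depth_xM\geq d(x)-p(x)~\forall x\in X,\ V_X(M)\subseteq W\},\\
\Ecal&=\{M\in\Qcoh(X)\colon\depth_xM\geq p(x)~\forall x\in X,\ V_X(M)\cap W=\emptyset\}.
\end{align*}
If $X$ is affine, then every hereditary cotorsion pair cogenerated by pure-injective modules is induced by a Tor-pair.
\end{theorem}
\begin{proof}
By \cite[Lemmas 5.1 and 5.2]{HHLG26}, hereditary Tor-pairs correspond bijectively to the semi-Bousfield classes $\Ycal$ with $\SBou{\D^{\geq0}}\subseteq\Ycal\subseteq\D^{>0}$, where $\Ccal=\Qcoh(X)\cap\SBou{\Ycal}$ and $\Ecal=\Qcoh(X)\cap\Sigma\Ycal$. We have $\D^{>0}=\Phi(0,\emptyset)$, and $\SBou{\D^{\geq0}}=\Phi(d,\Pbb(X))$ by \eqref{e:dual}. So the first claim follows from Theorem~\ref{T:lci}.

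Let $X=\mathrm{Spec}\,R$ and let $\mathcal Q$ be a class of pure-injective modules. The class $\Ycal=\CSBou{\mathcal Q\cup\{R^\dagger\}}$ equals some $\Phi(p,W)$. It is contained in $\D^{>0}$ and contains $\Sigma^{-1}R$, so $0\leq p\leq d$. The modules in $\Sigma\Ycal$ are exactly those of ${}^\perp\mathcal Q$.
\end{proof}

The case $W=\emptyset$ gives the Tor-pairs of \cite[Theorem 5.4]{HHLG26}.

\subsection{A cotorsion pair which is not induced by a Tor-pair}
Stevenson \cite{Ste14b} found cohomological Bousfield classes over non-Noetherian von Neumann regular rings which are not Bousfield classes. We transport this phenomenon to an Artinian ring by letting a von Neumann regular ring act on its modules.

\begin{theorem}\label{T:example}
Let $k$ be a field and $R=k[w,x_0,x_1]/(w^2,x_0^2,x_0x_1,x_1^2)$. There is a pure-injective $R$-module $E$ such that ${}^\perp E$ is not a constituent of a hereditary Tor-pair and $\CSBou{E}$ is not a semi-Bousfield class.
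\end{theorem}
\begin{proof}
\textbf{Step 1: Auxiliary algebras.} Let $L$ be the Leavitt algebra over $k$ with generators $s_0,s_1,t_0,t_1$ and relations $t_is_j=\delta_{ij}$ and $s_0t_0+s_1t_1=1$. For a binary word $u=i_1\cdots i_n$, put $s_u=s_{i_1}\cdots s_{i_n}$ and $t_u=t_{i_n}\cdots t_{i_1}$. The elements $s_ut_v$ span $L$. The idempotents $s_ut_u$ span a commutative subalgebra $A$, the algebra of locally constant $k$-valued functions on the Cantor set. Thus $A$ has zero socle, and $A_\af=A/\af=k$ for every maximal ideal $\af$.

For $a\in A$, the element $a'=s_vt_uas_ut_v$ lies in $A$ and satisfies $as_ut_v=s_ut_va'$. So the left $L$-module $Y_\af=L/L\af$ is a sum of one-dimensional $A$-submodules. Let $J$ be the injective envelope of the $A$-module $A$. It has zero socle, and hence
\begin{equation}\label{e:socle}
\Hom_A(Y_\af,J)=0\text{ for all }\af,\qquad\text{while}\qquad\Hom_A(L,J)\neq0.
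\end{equation}

\textbf{Step 2: Two operators.} For a left $L$-module $Y$, define endomorphisms of the left $A$-module $L\otimes_kY$ by
$$\delta_\pm(l\otimes y)=l\otimes y\pm\sum_ils_i\otimes t_iy.$$
We claim that both are injective with cokernel isomorphic to $Y$. The algebra $L$ is the universal localisation of the free algebra $T=k\langle t_0,t_1\rangle$ at the column with entries $t_0,t_1$. Therefore $L\otimes_TL\cong L$ and $\Tor_1^T(L,L)=0$, see \cite[Theorems 4.7 and 4.8]{Sch85}. As $T$ is hereditary, we obtain $L\Lot_TY\cong Y$. The standard free resolution of $Y$ over $T$ then gives an exact sequence
$$0\to(L\otimes_kY)^2\to L\otimes_kY\to Y\to0,$$
whose first map is $(l_i\otimes y_i)_i\mapsto\sum_i(l_it_i\otimes y_i-l_i\otimes t_iy_i)$. Composing it with the isomorphism $l\otimes y\mapsto(ls_i\otimes y)_i$ yields $\delta_-$. For $\delta_+$, twist $Y$ by the automorphism of $L$ which changes the signs of the four generators; this automorphism fixes $A$ pointwise.

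\textbf{Step 3: The module $E$.} On the free $R$-module $F=R\otimes_kL$, define $\theta(r\otimes l)=\sum_ix_ir\otimes ls_i$. Then $\theta^2=0$. Put $F_0=k[x_0,x_1]/(x_0,x_1)^2\otimes_kL$, so that $F=F_0\oplus wF_0$. For $a,b\in F_0$, the element $a+wb$ is killed by $w\mp\theta$ exactly when $a=\pm\theta b$, that is, when it equals $(w\pm\theta)b$. Hence
$$\cdots\xrightarrow{w-\theta}F\xrightarrow{w+\theta}F\xrightarrow{w-\theta}F$$
is a free resolution of an $R$-module $G$. The algebra $A$ acts on this resolution by left multiplication on $L$. Put $E=\Hom_A(G,J)$. It is pure-injective, because $\Hom_R(-,E)\cong\Hom_A(G\otimes_R-,J)$.

For a left $L$-module $Y$, let $N(Y)$ be the $R$-module $Y\oplus Y$ with $w(y,y')=(0,y)$ and $x_i(y,y')=(0,t_iy)$. On $F\otimes_RN(Y)=(L\otimes_kY)^2$, the map $w\pm\theta$ acts as $(z,z')\mapsto(0,\delta_\pm z)$. By Step 2, $\Tor_n^R(G,N(Y))\cong Y$ as $A$-modules for all $n>0$. Consequently,
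$$\Ext_R^n(N(Y),E)\cong\Hom_A(Y,J)\qquad\forall n>0.$$
By \eqref{e:socle}, the class ${}^\perp E$ contains every $N(Y_\af)$ but not $N(L)$. Equivalently, $\CSBou{E}$ contains every $\Sigma^{-1}N(Y_\af)$ but not $\Sigma^{-1}N(L)$.

\textbf{Step 4: Conclusion.} The algebra $A$ acts $R$-linearly on $N(L)$ by right multiplication, and the localisation of $N(L)$ at $\af$ is $N(Y_\af)$. So for any $Z\in\D(R)$ and $i\in\Zbb$, the group $H^i(Z\Lot_RN(L))$ is an $A$-module whose localisations at the maximal ideals are the $H^i(Z\Lot_RN(Y_\af))$. If all of the latter vanish, then so does the former. In view of Step 3, neither ${}^\perp E$ nor $\CSBou{E}$ can be defined by vanishing of such groups.
\end{proof}

\begin{rmk}
Thus the equality $\SBL(\D)=\CSBL(\D)$ of Theorem~\ref{T:lci} does not extend to all Noetherian schemes. We leave open whether it characterises locally complete intersections.
\end{rmk}

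\appendix
\section{Boundedness over exterior algebras}\label{s:exterior}
Let $k$ be a field, let $\Lambda$ be the exterior algebra on $\xi_1,\dots,\xi_c$ of degree $-1$, and let $S=k[\chi_1,\dots,\chi_c]$ with the $\chi_i$ of degree $2$. We determine when derived Hom and tensor products of arbitrary dg $\Lambda$-modules are bounded on the relevant side. The tools are the twisted complexes of the Bernstein--Gelfand--Gelfand correspondence, together with support and cosupport in the style of \cite{BIK11,BIK12}.

By an $S$-module we mean a graded module concentrated in even degrees. Let $S^\circ$ be the graded $k$-dual of $S$. For $\pp\in\Pbb=\mathrm{Proj}\,S$, let $\kappa(\pp)$ be the graded field obtained from $S/\pp$ by inverting all nonzero homogeneous elements. A dg module is called \newterm{bounded below} or \newterm{above} if its underlying graded module is. Soft truncations of dg $\Lambda$-modules are again dg $\Lambda$-modules, so objects of $\D^+(\Lambda)$ and $\D^-(\Lambda)$ have such representatives.

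\subsection{Twisted complexes}
Let $U$ be an $S$-module and $M$ a dg $\Lambda$-module. We write $U\otimes^\tau M$ and $\Hom^\tau(U,M)$ for the dg $S$-modules obtained by equipping $U\otimes_kM$ and the graded $\Hom_k(U,M)$ with the differential $\partial_M+\sum_i\chi_i\xi_i$. Both constructions are exact in each variable.

The algebra $\Lambda$ is a Hopf algebra with the $\xi_i$ primitive. Thus $M\otimes_kE$ and $\Hom_k(M,E)$ are dg $\Lambda$-modules whenever $M$ and $E$ are, the action on the latter being $\xi_i\cdot f=\xi_if-(-1)^{|f|}f\xi_i$. We have
\begin{equation}\label{e:adjunction}
\Hom^\tau(U,\Hom_k(M,E))\cong\Hom_S(U\otimes^\tau M,\Hom^\tau(S,E)).
\end{equation}
Indeed, both sides are $\Hom_k(U\otimes_kM,E)$ with the differential
$$f\mapsto\partial_Ef+\sum_i\xi_if\chi_i-(-1)^{|f|}f\Bigl(\partial_M+\sum_i\chi_i\xi_i\Bigr).$$

Let $P(U)$ be the dg $\Lambda$-module $U\otimes_k\Lambda$ with differential $-\sum_i\chi_i\xi_i$, so that $\Hom_\Lambda(P(U),M)\cong\Hom^\tau(U,M)$. The Koszul complex $P(S^\circ)$ is a semifree resolution of $k$. The adjunction $\Hom_\Lambda(P(S^\circ)\otimes_kM,-)\cong\Hom_\Lambda(P(S^\circ),\Hom_k(M,-))$ shows that $P(S^\circ)\otimes_kM$ is a K-projective resolution of $M$. Hence, for arbitrary $M$ and $E$,
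\begin{equation}\label{e:rhom}
\RHom_\Lambda(M,E)\cong\Hom^\tau(S^\circ,\Hom_k(M,E)).
\end{equation}

\subsection{Support and cosupport}
For $M$ bounded below and $E$ bounded above, define
\begin{align*}
V(M)&=\{\pp\in\Pbb\colon\kappa(\pp)\otimes^\tau M\text{ is not acyclic}\},\\
C(E)&=\{\pp\in\Pbb\colon\Hom^\tau(\kappa(\pp),E)\text{ is not acyclic}\}.
\end{align*}

\begin{lemma}\label{L:support}
Let $M$ be bounded below and $E$ bounded above.
\begin{enumerate}
\item[(i)] $V(M)$ depends only on the isomorphism class of $M$ in $\D^+(\Lambda)$. In a triangle, the support of each term is contained in the union of the supports of the other two.
\item[(ii)] $C(\Hom_k(M,E))=V(M)\cap C(E)$.
\item[(iii)] $V(k)=C(k)=\Pbb$, $V(\Lambda)=\emptyset$, and $V(P(\kappa(\pp)^{\geq0}))=\{\pp\}$ for every $\pp\in\Pbb$.
\end{enumerate}
\end{lemma}
\begin{proof}
$(i)\colon$ By soft truncation, zigzags of quasi-isomorphisms and triangles in $\D^+(\Lambda)$ can be realised by bounded below dg modules. So it is enough to show that $U\otimes^\tau M$ is acyclic if $M$ is. The soft truncations of $M$ from above form an exhaustive filtration starting at zero. Its subquotients are contractible two-term complexes on which the $\xi_i$ act as zero, and these remain acyclic after applying $U\otimes^\tau-$.

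$(ii)\colon$ As a dg module over the graded field $\kappa(\pp)$, the complex $\kappa(\pp)\otimes^\tau M$ is homotopy equivalent to a sum of shifts of $\kappa(\pp)$. The sum is nonempty exactly when $\pp\in V(M)$. By \eqref{e:adjunction}, $\Hom^\tau(\kappa(\pp),\Hom_k(M,E))$ is homotopy equivalent to the corresponding product of shifts of $\Hom^\tau(\kappa(\pp),E)$.

$(iii)\colon$ The claim for $k$ is clear. For any $U$, the complex $\kappa(\qq)\otimes^\tau P(U)$ is the Koszul complex of the operators $\chi_i\otimes1-1\otimes\chi_i$ on $\kappa(\qq)\otimes_kU$. Up to regrading, its cohomology is $\Tor^S_*(\kappa(\qq),U)$. This vanishes if $U$ is $(\chi_1,\dots,\chi_c)$-torsion, which settles the case of $\Lambda=P(k)$. The quotient $\kappa(\pp)/\kappa(\pp)^{\geq0}$ is torsion as well. So for $U=\kappa(\pp)^{\geq0}$ we obtain $\Tor^S_*(\kappa(\qq),\kappa(\pp))$, which is nonzero exactly when $\qq=\pp$.
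\end{proof}

\begin{lemma}\label{L:bounded}
Let $L$ be a dg $\Lambda$-module and put $G=\Hom^\tau(-,L)$.
\begin{enumerate}
\item[(i)] If $G(S^\circ)\in\D^-$, then $\sup L=\sup G(S^\circ)+c$.
\item[(ii)] If $L$ is bounded above, then $G(S^\circ)\in\D^-$ if and only if $C(L)=\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
The functor $G$ is exact and takes sums to products. We may assume that $c>0$.

$(i)\colon$ Let $U_j\subseteq S^\circ$ be the submodule annihilated by $\chi_1,\dots,\chi_j$, so that $U_0=S^\circ$ and $U_c=k$. Multiplication by $\chi_j$ is surjective on $U_{j-1}$, which gives an exact sequence
$$0\to\Sigma^{-2}G(U_{j-1})\to G(U_{j-1})\to G(U_j)\to0.$$
If $s=\sup G(U_{j-1})<\infty$, then $H^i(G(U_j))\cong H^{i-1}(G(U_{j-1}))$ for all $i>s$. Thus $\sup G(U_j)=s+1$. The claim follows by induction, as $G(k)=L$.

$(ii)\colon$ Note first that $G(U)$ is bounded above whenever $U$ is bounded below.

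Assume that $G(S^\circ)\in\D^-$. Let $\kappa=\kappa(\pp)$ for some $\pp\in\Pbb$, and let $U=\kappa/\kappa^{\geq0}$. The module $U$ is torsion, so its minimal graded injective resolution is a finite complex of sums of shifts of $S^\circ$. The socle of the $i$-th term is $\Ext_S^i(k,U)\cong\Ext_S^{i+1}(k,\kappa^{\geq0})$. Computing these with the Koszul complex, we see that the first is bounded above and the second is bounded below in the internal grading. Hence only finitely many different shifts of $S^\circ$ occur, and so $G(U)\in\D^-$. Since also $G(\kappa^{\geq0})\in\D^-$, we get $G(\kappa)\in\D^-$. But some $\chi_i$ acts invertibly on $G(\kappa)$, so this complex is acyclic. Thus $C(L)=\emptyset$.

Conversely, assume that $C(L)=\emptyset$. Let $\mathcal U$ be the class of $S$-modules $U$ with $G(U)$ acyclic. It is closed under even shifts and has the two-out-of-three property for short exact sequences. It is also closed under transfinite extensions, because a continuous well-ordered inverse system of acyclic complexes with surjective transition maps has acyclic limit.

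We claim that $\mathcal U$ contains every module over $S'=S[\chi_i^{-1}]$, for each $i$. Such a module is a transfinite extension of shifts of modules $S'/\pp S'$, where $\pp\in\Pbb$ and $\chi_i\notin\pp$. If the claim fails, choose $\pp$ maximal among these primes with $S'/\pp S'\notin\mathcal U$. The cokernel of $S'/\pp S'\hookrightarrow\kappa(\pp)$ is a transfinite extension of shifts of modules $S'/\qq S'$ with $\qq\supsetneq\pp$, so it lies in $\mathcal U$. Since $\kappa(\pp)\in\mathcal U$, this is a contradiction.

Finally, consider the exact augmented \v{C}ech complex
$$0\to S\to\bigoplus_iS[\chi_i^{-1}]\to\cdots\to S[(\chi_1\cdots\chi_c)^{-1}]\to\Sigma^{2c}S^\circ\to0.$$
By the claim, $G(S^\circ)$ is quasi-isomorphic to a shift of $G(S)$, which is bounded above.
\end{proof}

\begin{prop}\label{P:exterior}
Let $M$, $N$, and $E$ be nonzero objects of $\D(\Lambda)$.
\begin{enumerate}
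\item[(i)] $\RHom_\Lambda(M,E)\in\D^-$ if and only if $M\in\D^+$, $E\in\D^-$, and $V(M)\cap C(E)=\emptyset$, where $C(E)$ is computed from any bounded above representative. In this case,
$$\sup\RHom_\Lambda(M,E)=\sup E-\inf M-c.$$
\item[(ii)] $M\Lot_\Lambda N\in\D^+$ if and only if $M,N\in\D^+$ and $V(M)\cap V(N)=\emptyset$. In this case,
$$\inf(M\Lot_\Lambda N)=\inf M+\inf N+c.$$
\end{enumerate}
\end{prop}
\begin{proof}
$(i)\colon$ Put $L=\Hom_k(M,E)$. As $k$ is a field, $\sup L=\sup E-\inf M$, and this is finite only if $M\in\D^+$ and $E\in\D^-$. By \eqref{e:rhom} and Lemma~\ref{L:bounded}(i), the condition $\RHom_\Lambda(M,E)\in\D^-$ therefore implies both of these bounds, together with the formula. Once the bounds hold, we may take $M$ bounded below and $E$ bounded above. Then $L$ is bounded above, and Lemmas~\ref{L:bounded}(ii) and~\ref{L:support}(ii) finish the proof.

$(ii)\colon$ The $k$-dual of $M\Lot_\Lambda N$ is $\RHom_\Lambda(M,N')$, where $N'$ is $\Hom_k(N,k)$ with the signs of the $\xi_i$ reversed. We have $\sup N'=-\inf N$. The change of sign does not affect the cosupport, since it is undone by the automorphism of $\kappa(\pp)$ given by $(-1)^j$ in degree $2j$. So for $N$ bounded below, Lemma~\ref{L:support} gives $C(N')=V(N)$. Now apply (i).
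\end{proof}

\begin{thebibliography}{HHLG26}
\bibitem[AJS10]{AJS10} L.~Alonso Tarr\'io, A.~Jerem\'ias L\'opez, and M.~Saor\'in, \emph{Compactly generated $t$-structures on the derived category of a Noetherian ring}, J. Algebra \textbf{324} (2010), 313--346.
\bibitem[AB00]{AB00} L.~L. Avramov and R.-O. Buchweitz, \emph{Support varieties and cohomology over complete intersections}, Invent. Math. \textbf{142} (2000), 285--318.
\bibitem[ABIM10]{ABIM10} L.~L. Avramov, R.-O. Buchweitz, S.~B. Iyengar, and C.~Miller, \emph{Homology of perfect complexes}, Adv. Math. \textbf{223} (2010), 1731--1781.
\bibitem[BIK11]{BIK11} D.~J. Benson, S.~B. Iyengar, and H.~Krause, \emph{Stratifying modular representations of finite groups}, Ann. of Math. \textbf{174} (2011), 1643--1684.
\bibitem[BIK12]{BIK12} D.~J. Benson, S.~B. Iyengar, and H.~Krause, \emph{Colocalizing subcategories and cosupport}, J. Reine Angew. Math. \textbf{673} (2012), 161--207.
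\bibitem[CFH26]{CFH26} L.~W. Christensen, L.~Ferraro, and H.~Holm, \emph{Amplitude inequalities for local (co)homology}, arXiv:2606.02850.
\bibitem[DS23]{DS23} U.~V. Dubey and G.~Sahoo, \emph{Compactly generated tensor $t$-structures on the derived categories of Noetherian schemes}, Math. Z. \textbf{303} (2023).
\bibitem[FI03]{FI03} H.-B. Foxby and S.~Iyengar, \emph{Depth and amplitude for unbounded complexes}, Contemp. Math. \textbf{331} (2003), 119--137.
\bibitem[GT12]{GT12} R.~G\"obel and J.~Trlifaj, \emph{Approximations and endomorphism algebras of modules}, 2nd ed., De Gruyter, 2012.
\bibitem[HHLG24]{HHLG24} D.~Herbera, M.~Hrbek, and G.~Le Gros, \emph{Cotorsion pairs and Tor-pairs over commutative noetherian rings}, arXiv:2411.04514.
\bibitem[HHLG26]{HHLG26} D.~Herbera, M.~Hrbek, and G.~Le Gros, \emph{Semi-Bousfield classes and nonmonotone perversities}, arXiv:2605.30262.
\bibitem[Hop87]{Hop87} M.~J. Hopkins, \emph{Global methods in homotopy theory}, Homotopy theory (Durham, 1985), London Math. Soc. Lecture Note Ser. \textbf{117}, 1987, 73--96.
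\bibitem[HLLP26]{HLLP26} M.~Hrbek, P.~Lank, G.~Le Gros, and S.~Pavon, \emph{Proxy smallness meets $t$-structures}, arXiv:2605.26057.
\bibitem[HW94]{HW94} C.~Huneke and R.~Wiegand, \emph{Tensor products of modules and the rigidity of Tor}, Math. Ann. \textbf{299} (1994), 449--476.
\bibitem[IPS22]{IPS22} S.~B. Iyengar, J.~Pollitz, and W.~T. Sanders, \emph{Cohomological supports of tensor products of modules over commutative rings}, arXiv:2203.07174.
\bibitem[KLS25]{KLS25} K.~Kimura, J.~Lyle, and A.~J. Soto Levins, \emph{On the depth of tensor products over Cohen--Macaulay rings}, arXiv:2505.00441.
\bibitem[Kra00]{Kra00} H.~Krause, \emph{Smashing subcategories and the telescope conjecture---an algebraic approach}, Invent. Math. \textbf{139} (2000), 99--133.
\bibitem[Kra05]{Kra05} H.~Krause, \emph{The stable derived category of a Noetherian scheme}, Compos. Math. \textbf{141} (2005), 1128--1162.
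\bibitem[Nee92a]{Nee92a} A.~Neeman, \emph{The chromatic tower for $D(R)$}, Topology \textbf{31} (1992), 519--532.
\bibitem[Nee92b]{Nee92b} A.~Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ecole Norm. Sup. \textbf{25} (1992), 547--566.
\bibitem[Pol19]{Pol19} J.~Pollitz, \emph{The derived category of a locally complete intersection ring}, Adv. Math. \textbf{354} (2019), 106752.
\bibitem[Sch85]{Sch85} A.~H. Schofield, \emph{Representations of rings over skew fields}, London Math. Soc. Lecture Note Ser. \textbf{92}, 1985.
\bibitem[Ste13]{Ste13} G.~Stevenson, \emph{Support theory via actions of tensor triangulated categories}, J. Reine Angew. Math. \textbf{681} (2013), 219--254.
\bibitem[Ste14a]{Ste14a} G.~Stevenson, \emph{Subcategories of singularity categories via tensor actions}, Compos. Math. \textbf{150} (2014), 229--272.
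\bibitem[Ste14b]{Ste14b} G.~Stevenson, \emph{Derived categories of absolutely flat rings}, Homology Homotopy Appl. \textbf{16} (2014), 45--64.
\end{thebibliography}
\end{document}
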